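# The baryon asymmetry of electroweak preheating in the limit of small seed fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The baryon asymmetry left by a cold electroweak transition has so far been obtained from simulations or estimates. We calculate it analytically in the damped SU(2)×U(1) gauge-Higgs model, in the limit where the Higgs fluctuations that seed the symmetry breaking are small. We prove that the full non-linear equations then produce an integer baryon number that is never washed out. Its mean is three times the Chern-Simons number of a connection defined by the two-point function of the growing Higgs modes. For long-wavelength gauge fields, this connection is simply the time average of the gauge field. Arbitrarily weak helical fields, including hypercharge fields, therefore leave a permanent asymmetry, which we give in closed form.

## 1 Introduction

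An explanation of the cosmic excess of matter needs processes that change baryon number, distinguish matter from antimatter and act out of equilibrium [1]. The electroweak anomaly supplies the first ingredient [2], but the thermal transition of the standard model is too weak to protect an asymmetry from sphalerons [3]. The difficulty disappears if inflation ends at a low scale and the symmetry breaks during preheating, so that the universe never reheats above the sphaleron freeze-out temperature [4,5].

Rajantie, Saffin and Copeland [6] simulated this scenario in a classical SU(2)×U(1) model, with a damping term for decays into fermions. They found a period of non-thermal symmetry restoration, in which the fluctuations decay exponentially, followed by growth of the Higgs condensate. They could not determine the asymmetry. They later found that the Chern-Simons number does not perform the random walk assumed in the usual Boltzmann estimate [7].

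Subsequent work has concentrated on the Higgs winding number, which the Chern-Simons number eventually follows [8,9,10]. Simulations with CP-violating terms have measured its mean [11], with the most complete comparison of SU(2) and hypercharge sources given in Ref. [12]. Analytic calculations describe the initial rise of the Chern-Simons number, but even the sign of this rise need not agree with the final asymmetry [11]. Attempts to reduce the problem to individual textures have not been successful [13], and recent work on supercooled transitions still uses the Boltzmann estimate [14].

In this paper we determine the final baryon number of the equations of Ref. [6], supplemented by CP violation, in a controlled limit. The gauge field may be non-linear, and we do not expand in the CP violation. To our knowledge, this is the first derivation of the permanent asymmetry from the three-dimensional field equations without a simulation or a transport ansatz.

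Three earlier ideas are closely related. Hairer, Lê and Rosati [15] proved for the scalar Allen-Cahn equation that a long instability selects the pattern of a smoothed Gaussian field. Our formula for the mean winding number is a boundary version of the stochastic Gauss-Bonnet-Chern theorem of Nicolaescu and Savale [16]. The physical effect is a Chern-Simons analogue of the flux trapping of Hindmarsh and Rajantie [17].

## 2 Model

We write the Higgs doublet as a real four-vector $\varphi$, with $|\varphi|^2=2\phi^\dagger\phi$. The generators $T^a=-i\sigma^a/2$ and $T^Y=-i/2$ are then real antisymmetric matrices. In temporal gauge, $D_i=\partial_i+A_i$ with $A_i=A_i^\alpha T^\alpha$ and $\alpha=1,2,3,Y$. The couplings $g_\alpha=g,g,g,g'$ are absorbed in $A^\alpha$. We set $E=\dot A$ and denote the magnetic field by $H$.

CP is violated by the term

$$
\Delta\mathcal L=-\frac1{8\pi^2}\sum_\alpha\theta_\alpha\,E^\alpha\!\cdot H^\alpha,\qquad
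\theta_\alpha=\vartheta_\alpha(t)+\tfrac12\kappa_\alpha|\varphi|^2, \tag{1}
$$

where the three SU(2) coefficients are equal and labelled $W$. The $\kappa_W$ term is the operator discussed in Ref. [6], and $\vartheta_\alpha(t)$ describes a coupling to a homogeneous inflaton. With $c_\alpha=g_\alpha^2/8\pi^2$ and a damping rate $\Gamma>0$, the equations of motion are

$$
\begin{aligned}
\ddot\varphi+\Gamma\dot\varphi&=D_iD_i\varphi+\lambda(v^2-|\varphi|^2)\varphi-\frac1{8\pi^2}\sum_\alpha\kappa_\alpha(E^\alpha\!\cdot H^\alpha)\varphi,\\
\dot E^\alpha+\Gamma E^\alpha&=-(D\times H)^\alpha-g_\alpha^2\,T^\alpha\varphi\cdot D\varphi+c_\alpha\big(\dot\theta_\alpha H^\alpha-\nabla\theta_\alpha\times E^\alpha\big).
\end{aligned}\tag{2}
$$

In the variables $(\varphi,A,\dot\varphi,D\varphi,E,H)$ this is a symmetric hyperbolic system with constant principal part and polynomial lower-order terms. A smooth solution therefore persists as long as these variables stay bounded. We use periodic boundary conditions. Our estimates do not use the Gauss laws, so they hold whether or not these are imposed.

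Counted from the vacuum $A=0$, the anomalous baryon number is $B=3N[A]$, where

$$
N[A]=\frac1{16\pi^2}\int\Big(A^a dA^a+\tfrac13\epsilon_{abc}A^aA^bA^c-A^YdA^Y\Big)
=\frac1{32\pi^2}\int\epsilon_{IJKL}A^{IJ}\big(dA+\tfrac23AA\big)^{KL}. \tag{3}
$$

Products of forms are wedge products. We have oriented $\mathbb R^4$ so that $\epsilon_{IJKL}T^{\alpha}_{IJ}T^{\beta}_{KL}=2\,\mathrm{diag}(1,1,1,-1)$. The second expression defines $N$ for any SO(4) connection.

If $\varphi$ has no zeros, its winding number $N_H[\varphi]$ is the degree of $n=\varphi/|\varphi|$. For any SO(4) connection with curvature $F$, Chern's transgression formula [18] reads

$$
N_H[\varphi]-N[A]=\frac1{24\pi^2}\int\epsilon_{IJKL}\,n^I Dn^J\big(2\,Dn^KDn^L+3F^{KL}\big). \tag{4}
$$

For $A=0$ this is the definition of the degree. In general, $DF=0$ and $DDn=Fn$ show that the exterior derivative of the integrand is $-\frac34\epsilon_{IJKL}F^{IJ}F^{KL}$. Stokes' theorem along the family $\tau A$, $0\le\tau\le1$, then gives Eq. (4).

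We start the evolution at the onset of the Higgs instability, and use units with $\mu^2\equiv\lambda v^2=1$. The growth rate $\nu$ of the zero mode and a related constant $\gamma$ are given by

$$
\nu^2+\Gamma\nu=\mu^2,\qquad \gamma=\Gamma+2\nu=\sqrt{\Gamma^2+4\mu^2}. \tag{5}
$$

The components of $\varphi$ and $\dot\varphi$ are independent Gaussian fields with spectra $\zeta/2\omega_k$ and $\zeta\omega_k/2$ for $k<\Lambda$. Here $\omega_k^2=k^2+m^2$, and $m>0$ and $\Lambda$ are fixed. For $\zeta=1$ these are vacuum fluctuations.

We take $\zeta\to0$. By a rescaling of $\varphi$, this is the weak-coupling limit at fixed masses. It also models a long symmetric phase, in which the damping multiplies the spectra by $e^{-\Gamma t}$ [6]. The duration $t_*$ of the exponential growth, and our small parameter $\varepsilon$, are defined by the large root of

$$
\zeta^{1/2}\,t_*^{-3/4}e^{\nu t_*}=1,\qquad \varepsilon=t_*^{-1/2}. \tag{6}
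$$

The wavelengths that survive for a time $t_*$ are of order $1/\varepsilon$. We therefore introduce

$$
X=\varepsilon x,\quad s=\varepsilon^2t,\quad A=\varepsilon a,\quad H=\varepsilon^2h,\quad E=\varepsilon^3e,\quad \vartheta_\alpha=\varepsilon^{-1}\Theta_\alpha(s). \tag{7}
$$

The box has a fixed, arbitrary size in $X$, and the same Gaussian random numbers are used for its Fourier modes at every $\varepsilon$. The functions $\Theta_\alpha$ are smooth and eventually constant.

Initially $a=a_{\rm in}+O(\varepsilon)$ and $e=O(1)$, together with all their $X$-derivatives. The smooth field $a_{\rm in}$ is independent of the Higgs seeds and otherwise arbitrary. It represents the long-wavelength gauge field left by the earlier stages of preheating.

## 3 Results

The outcome is governed by the heat flows

$$
\Gamma\,\partial_sa^\alpha=-(D\times h)^\alpha+b_\alpha h^\alpha,\qquad
\gamma\,\partial_s\psi=D_iD_i\psi,\qquad b_\alpha=c_\alpha\Theta_\alpha'(s), \tag{8}
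$$

with $D=\nabla_X+a$. The gauge field starts from $a_{\rm in}$, and $\psi$ starts from a white noise identified below. We call the solution $(a_\infty,\psi_\infty)$ and set $\psi_*=\psi_\infty(1)$.

*For almost every realisation of the seeds and all sufficiently small $\varepsilon$, the solution of Eq. (2) exists for all $t>0$. There is a constant $K$ such that, for all $t\ge t_2=t_*+K\ln(1/\varepsilon)$, the Higgs field has no zeros and*

$$
N_H[\varphi(t)]=N_H[\psi_*],\qquad \big|B(t)-3N_H[\psi_*]\big|\le C\varepsilon\ln^C(1/\varepsilon). \tag{9}
$$

Here and below, $C$ and $c$ are positive constants independent of $\varepsilon$ and $t$. They may depend on the realisation.

Let us first check that $N_H[\psi_*]$ is defined. For $b=0$ the first flow is the Yang-Mills heat flow, which exists globally in three dimensions [19]. The extra term does not change this. It is of lower order, and it allows $\|h\|_{L^2}$ to grow at most exponentially. Moreover,

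$$
\Gamma\partial_s|h|^2\le\Delta|h|^2+C(1+|h|)|h|^2 .
$$

The $L^2\to L^\infty$ norm of the heat kernel is $O(s^{-3/4})$, which is integrable. Gronwall's inequality therefore bounds $\sup|h|$, and the flow continues smoothly.

The field $\psi_*$ is smooth and Gaussian. The variance of $w\cdot\psi_*(X)$, for a vector $w\ne0$, is proportional to the squared norm of the adjoint heat flow of $w\delta_X$. This is non-zero by backward uniqueness. A smooth non-degenerate Gaussian field with four components has almost surely no zeros in three dimensions [20].

We now prove Eq. (9) by following the three stages of the evolution.

### Exponential growth

Put $\varphi=z\psi$ with $z=e^{\nu(t-t_*)}$, and let $q=\partial_s\psi$ and $\chi=D\psi$ in the variables (7). The exact equations become

$$
\begin{aligned}
\varepsilon^2\partial_se+\Gamma e&=-D\times h+bh+r_1,&\partial_sh&=D\times e,&\partial_sa&=e,\\
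\varepsilon^2\partial_sq+\gamma q&=D\cdot\chi+r_2\psi,&\partial_s\chi&=Dq+e\psi,&\partial_s\psi&=q,
\end{aligned}\tag{10}
$$

where

$$
\begin{aligned}
r_1^\alpha&=-g_\alpha^2\varepsilon^{-2}z^2\,T^\alpha\psi\cdot\chi+c_\alpha\kappa_\alpha z^2\big[(\varepsilon^{-1}\nu|\psi|^2+\varepsilon\,\psi\cdot q)h^\alpha-\varepsilon(\psi\cdot\chi)\times e^\alpha\big],\\
r_2&=-\lambda\varepsilon^{-2}z^2|\psi|^2-\frac{\varepsilon^3}{8\pi^2}\sum_\alpha\kappa_\alpha e^\alpha\!\cdot h^\alpha .
\end{aligned}
$$

Let $\delta a$, $\delta h$ and $\delta e$ be the deviations from the solution of Eq. (8). In the Sobolev norm with $j\ge2$ derivatives, define

$$
Q_a=\varepsilon^2\|\delta e\|_j^2+\|\delta h\|_j^2+\|\delta a\|_j^2,\qquad
Q_\psi=\varepsilon^2\|q\|_j^2+\|\chi\|_j^2+\|\psi\|_j^2 .
$$

Suppose that

$$
Q_a\le C_0\varepsilon^2,\qquad z^2Q_\psi\le\varepsilon^3. \tag{11}
$$

Then $a$ and $e$ are bounded, and $\|r_1\|_j+\|r_2\|_j\le C\varepsilon$. When we differentiate $Q_a$ and $Q_\psi$, the principal terms cancel by partial integration. What remains is

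$$
\begin{aligned}
\partial_sQ_a&\le-2\Gamma\|\delta e\|_j^2+C\|\delta e\|_j\big(Q_a^{1/2}+\varepsilon\big)+CQ_a\le CQ_a+C\varepsilon^2,\\
\partial_sQ_\psi&\le CQ_\psi .
\end{aligned}\tag{12}
$$

For small $\varepsilon$, the constants in the first line do not depend on $C_0$. The first bound in Eq. (11) therefore improves itself if $C_0$ is large. So does the second for $s\le1/2$, because $Q_\psi(0)$ is at most a power of $1/\varepsilon$ while $z\le e^{-\nu/2\varepsilon^2}$.

To go further we must show that the rough seeds become smooth. The Higgs equation is

$$
\ddot\psi+\gamma\dot\psi=\varepsilon^2(\Delta+V)\psi,\qquad V=2a\cdot\nabla+(\nabla\cdot a)+a_ia_i+r_2. \tag{13}
$$

While Eq. (11) holds for every $j$, the coefficients of $V$ are uniformly smooth in $X$. Let $G_p$ solve $\ddot G_p+\gamma\dot G_p+\varepsilon^2p^2G_p=0$ with $G_p(0)=0$ and $\dot G_p(0)=1$. The Fourier modes satisfy

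$$
\psi_p(t)=(\dot G_p+\gamma G_p)\psi_p(0)+G_p\dot\psi_p(0)+\varepsilon^2\!\int_0^t\!dt'\,G_p(t-t')(V\psi)_p(t'). \tag{14}
$$

With $[p]=(1+p^2)^{1/2}$, the explicit solution for $G_p$ gives, for $0<s\le1$ and $\beta\ge0$,

$$
|\dot G_p|+[\varepsilon p]\,|G_p|\le Ce^{-cs[p]^2/[\varepsilon p]^2}\le C_\beta\,s^{-\beta/2}\big([\varepsilon p]/[p]\big)^\beta. \tag{15}
$$

Consider the $L^2$ norm with Fourier weight $[p]^j[\varepsilon p]^l$. The operator $V$ lowers $j$ by one, uniformly in $\varepsilon$. Taking $\beta=1$ in the integral in Eq. (14), Gronwall's inequality with kernel $s^{-1/2}$ propagates a bound in any of these norms. Taking $\beta=3/2$ there, and $\beta=1/2$ in the first two terms, raises $j$ by $1/2$ at positive times at the cost of lowering $l$ by $1/2$. The time derivative of Eq. (14) gives the same estimates for $\dot\psi$, with one more unit of $l$ lost.

The initial data are almost surely bounded for $j=-2$ and every $l$, because $\varepsilon|p|<\Lambda$. By iteration, every Sobolev norm of $\psi$ is bounded for $s\ge s_0>0$. Equation (13) then gives $\dot\psi=O(\varepsilon^2)$ for $s\ge2s_0$.

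In particular, $Q_\psi(1/2)=O(1)$. Equation (12) now keeps $Q_\psi$ bounded, and Eq. (11) valid, up to the time $t_1$ at which $z=\varepsilon^2$. This time corresponds to $s=1-o(1)$.

For fixed $p$ and $s>0$ we have $G_p\to\gamma^{-1}e^{-sp^2/\gamma}$ and $\dot G_p\to0$. By compactness and dominated convergence, Eq. (14) tends to the integral form of the second flow in Eq. (8). Its initial value is $\lim(\psi(0)+\dot\psi(0)/\gamma)$, which is white noise because $\omega_{\varepsilon p}\to m$. The same Gronwall inequality shows that this limiting equation has a unique solution. Hence, with all $X$-derivatives,

$$
\psi(t_1)\to\psi_*,\qquad \dot\psi(t_1)=O(\varepsilon^2),\qquad a(t_1),\ \dot a(t_1)=O(1). \tag{16}
$$

### Symmetry breaking

The fields become non-linear between $t_1$ and $t_2$, an interval of length $O(\ln(1/\varepsilon))$. In the variables $(t,X)$, Eq. (2) has the form

$$
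\begin{aligned}
\ddot\varphi+\Gamma\dot\varphi-\lambda(v^2-|\varphi|^2)\varphi&=\varepsilon^2P_1,\\
\ddot a^\alpha+\Gamma\dot a^\alpha+g_\alpha^2\,T^\alpha\varphi\cdot(\nabla+a)\varphi&=\varepsilon P_2^\alpha .
\end{aligned}\tag{17}
$$

Here $P_1$ and $P_2$ are polynomials in $\varepsilon$, the bounded function $b$, the fields, their first time derivatives and their $X$-derivatives. The polynomial $P_1$ is linear in $\varphi$. We construct an approximate solution

$$
\varphi=\varphi_0+\varepsilon^2\varphi_2+\dots+\varepsilon^M\varphi_M,\qquad a=a_0+\varepsilon a_1+\dots+\varepsilon^Ma_M .
$$

Let $R(t)$ solve $\ddot R+\Gamma\dot R=\lambda(v^2-R^2)R$, with $R=e^{\nu t}(1+O(e^{2\nu t}))$ as $t\to-\infty$. Its energy decreases from the height of the barrier. Thus $R$ stays positive and tends to $v$ exponentially. We take

$$
\varphi_0=R\big(t-t_*+\nu^{-1}\ln|\psi(t_1)|\big)\,n,\qquad n=\psi(t_1)/|\psi(t_1)|. \tag{18}
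$$

This is uniformly smooth, because $\psi_*$ has no zeros. By Eq. (16) it matches the exact Higgs data at $t_1$ up to $O(z\varepsilon^2)$. We assign that difference to $\varphi_2$, the exact gauge data to $a_0$, and zero data to the other terms.

At each order we solve first for $\varphi_i$ and then for $a_i$. Each obeys a linear ordinary differential equation, with a source made of terms already found. The operators are

$$
\begin{array}{ll}
\partial_t^2+\gamma\partial_t+O(z^2)&\text{on }\varphi_i/z,\quad t\le t_*,\\
\partial_t^2+\Gamma\partial_t+2\mu^2nn^T+O(e^{-c(t-t_*)})&\text{on }\varphi_i,\quad t\ge t_*,\\
\partial_t^2+\Gamma\partial_t+R^2g_\alpha^2\,(T^\alpha n\cdot T^\beta n)&\text{on }a_i .
\end{array}
$$

On each side of $t_*$, every one of these is a damped oscillator with constant non-negative stiffness, plus a perturbation that is integrable in time. Their propagators are therefore uniformly bounded. Every source for $\varphi_i$ contains a factor of the Higgs field, so the division by $z$ is harmless. By induction on the order and on the number of $X$-derivatives, all the coefficients, their velocities and their $X$-derivatives are bounded by powers of $\ln(1/\varepsilon)$.

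Return now to the physical variables and the symmetric hyperbolic form of Eq. (2). The approximate solution has a residual $O(\varepsilon^{M-1})$ in the Sobolev norm with two derivatives. In the same norm, the energy estimate bounds its distance from the exact solution by a constant times $\varepsilon^{M-1}e^{C(t-t_1)}$. The exponent $C$ depends only on the supremum of the approximate solution and its first two physical derivatives, so it is independent of $M$ for small $\varepsilon$. Given $K$, we choose $M$ so large that this distance is $O(\varepsilon)$ up to $t_2$.

It remains to see that the leading terms relax. The vectors $w_i=(\partial_i+a_{0i})n$ are orthogonal to $n$ and satisfy

$$
\ddot w_i+\Gamma\dot w_i+R^2\sum_\alpha g_\alpha^2\,T^\alpha n\,(T^\alpha n\cdot w_i)=0. \tag{19}
$$

The three vectors $T^an$ span the space orthogonal to $n$, so the limiting stiffness is strictly positive. Hence $w_i$ decays exponentially after $t_*$, and by Eq. (17) so does $\dot a_0$.

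For large enough $K$, the approximate physical fields $\dot\varphi$, $D\varphi$, $E$, $H$ and $|\varphi|^2-v^2$ are then all $O(\varepsilon^2)$ at $t_2$, up to logarithms. The same is true of their first two derivatives. The volume is $O(\varepsilon^{-3})$, so their squared Sobolev norms are $O(\varepsilon\ln^C(1/\varepsilon))$, and this bound passes to the exact solution. Also, $\varphi(t_2)$ is uniformly close to $vn$, and therefore has winding number $N_H[\psi_*]$.

### Absence of washout

We stay in physical variables. Let $\pi=\dot\varphi$, $\chi=D\varphi$, $\rho=|\varphi|^2-v^2$ and $u=(\pi,\chi,E,H)$. Using $L^2$ norms in which the gauge components have weight $g_\alpha^{-2}$, define

$$
\mathcal E=\tfrac12\|u\|^2+\tfrac\lambda4\|\rho\|^2,\qquad \mathcal E_2=\|DDu\|^2 .
$$

The $\kappa$ terms do no work, and therefore

$$
\dot{\mathcal E}=-\Gamma\big(\|\pi\|^2+\|E\|^2\big)+\frac1{8\pi^2}\sum_\alpha\dot\vartheta_\alpha\!\int\! E^\alpha\!\cdot H^\alpha\le C|\dot\vartheta|^2\mathcal E. \tag{20}
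$$

Since $\int|\dot\vartheta|^2dt=\int|\Theta'|^2ds$ is finite, $\mathcal E(t)\le C\mathcal E(t_2)$.

Suppose that $\mathcal E+\mathcal E_2\le\delta^2$ for a small fixed $\delta$. The Sobolev inequalities and $|\nabla|f||\le|Df|$ give

$$
\sup|u|+\|Du\|_{L^4}+\sup\big||\varphi|-v\big|\le C(\mathcal E+\mathcal E_2)^{1/2}, \tag{21}
$$

uniformly in the size of the box. Partial integration gives $\|Du\|^2\le C(\mathcal E\mathcal E_2)^{1/2}$.

We differentiate $\mathcal E_2$ using Eq. (2), together with $\dot\chi=D\pi+E\varphi$ and $\dot H=D\times E$. The principal terms cancel. The term $(DDE)\varphi$ cancels against the differentiated Higgs current. The potential term is of lower order, because $\nabla\rho=2\varphi\cdot\chi$. Commutators, the remaining derivatives of $\varphi$ and the $\kappa$ terms give cubic or higher contributions, which Eq. (21) controls. Finally, $\dot\vartheta=O(\varepsilon)$. Thus

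$$
\tfrac12\dot{\mathcal E}_2\le-\Gamma\big(\|DD\pi\|^2+\|DDE\|^2\big)+\mathcal R, \tag{22}
$$

$$
\mathcal R=C\mathcal E_2^{1/2}\big(\|Du\|+\mathcal E^{1/2}\big)+C(\delta+\varepsilon)\mathcal E_2+C\mathcal E .
$$

For any $\eta>0$, we have $\mathcal R\le\eta\mathcal E_2+C_\eta\mathcal E$ once $\delta$ and $\varepsilon$ are small.

To obtain damping of $\chi$ and $H$ as well, we use the cross term

$$
I=-\big(D\pi,\,D(D\cdot\chi)\big)+\big(DE,\,D(D\times H)\big).
$$

Any vector field $f$ satisfies $\|Df\|^2=\|D\cdot f\|^2+\|D\times f\|^2+O(\int|H||f|^2)$. We apply this to $D_j\chi$ and $D_jH$, using $D\times\chi=H\varphi$ and $D\cdot H=0$. The equations of motion then give

$$
\dot I\le-\|DD\chi\|^2-\|DDH\|^2+C\big(\|DD\pi\|^2+\|DDE\|^2\big)+\mathcal R. \tag{23}
$$

We also have $|I|\le\mathcal E_2+C\mathcal E$. For a small fixed $\sigma>0$, the combination $J=\frac12\mathcal E_2+\sigma I$ therefore obeys $\dot J\le-cJ+C\mathcal E$. It follows that

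$$
(\mathcal E+\mathcal E_2)(t)\le C(\mathcal E+\mathcal E_2)(t_2)\le C\varepsilon\ln^C(1/\varepsilon). \tag{24}
$$

This improves the assumed bound, so it holds as long as the solution exists. The fields $u$ and $\varphi$ stay bounded, and $A$ grows at most linearly in time, so the solution is global.

By Eq. (21) the Higgs field never vanishes again, and its winding number is constant. The right-hand side of Eq. (4) is at most $C\int(|\chi|^3+|\chi||H|)\le C\mathcal E$. This completes the proof of Eq. (9).

## 4 Baryon asymmetry

The limiting baryon number is $B_\infty=3N_H[\psi_*]$. Its average over the Higgs seeds can be found exactly. Define

$$
S=\langle\psi_*\psi_*^T\rangle,\qquad \hat\psi=S^{-1/2}\psi_*,\qquad \mathcal A_i=-\langle(\partial_i\hat\psi)\hat\psi^T\rangle, \tag{25}
$$

with all fields at the same point. Since $\langle\hat\psi\hat\psi^T\rangle=1$, the matrix $\mathcal A_i$ is antisymmetric and defines an SO(4) connection. The fields $\hat\psi$ and $\psi_*$ have the same winding number, because $S^{-1/2}$ can be deformed to the identity through positive matrices.

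We apply Eq. (4) to $\hat\psi$ and $\mathcal A$, with covariant derivative $\mathcal D$ and curvature $\mathcal F$. The integrand is

$$
\epsilon_{IJKL}\,\hat\psi^I\,\mathcal D\hat\psi^J\left(\frac{2\,\mathcal D\hat\psi^K\mathcal D\hat\psi^L}{|\hat\psi|^4}+\frac{3\mathcal F^{KL}}{|\hat\psi|^2}\right).
$$

By construction, $\langle(\mathcal D_i\hat\psi)\hat\psi^T\rangle=0$. The Gaussian variables $\hat\psi$ and $\mathcal D\hat\psi$ at a point are therefore independent. The integrand is odd in $\hat\psi$ at fixed $\mathcal D\hat\psi$, and its singularity $|\hat\psi|^{-3}$ is integrable in four dimensions. Its average vanishes, and we obtain

$$
\boxed{\langle B_\infty\rangle=3N[\mathcal A].} \tag{26}
$$

This holds for any strength of the gauge field and of the CP violation. If $a_{\rm in}$ is random, Eq. (26) is the mean for each of its values.

To evaluate $\mathcal A$, we restore physical units and write $A$ for the solution of the first flow in Eq. (8). The Higgs correlation length is $\xi=(t_*/\gamma)^{1/2}$.

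Up to a constant, the covariance of $\psi_*$ is $UU^T$, where $U$ is the propagator of the second flow. Since $D_iD_i$ is symmetric, $UU^T$ is itself a heat propagator, from $-t_*$ to $t_*$, in the field $A(|t|)$. The Feynman-Kac formula gives

$$
\langle\psi_*(x)\psi_*(x')^T\rangle\propto e^{-|x-x'|^2/8\xi^2}\,
\Big\langle\mathcal P\exp\Big(-\!\int_{-1}^1A_i(|s|t_*,x_s)\circ dx_s^i\Big)\Big\rangle_{\!\beta}, \tag{27}
$$

where $x_s=x'+\frac12(1+s)(x-x')+\xi\beta_s$. Here $\beta_s$ is a Brownian bridge with variance $1-s^2$ per component. We have omitted periodic images, which are exponentially small when the box is much larger than $\xi$.

For a fixed history of the gauge field, the average in Eq. (27) depends smoothly on $x$, $x'$ and $\xi$. It is even in $\xi$, by the symmetry $\beta\to-\beta$. At $\xi=0$ the path is straight, and the average equals $1-(x-x')\cdot\bar A+O(|x-x'|^2)$, where $\bar A$ is the time average of the gauge field. Therefore $\mathcal A=\bar A+O(\xi^2)$, together with its derivatives, and

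$$
\langle B_\infty\rangle=3N[\bar A]+O(\xi^2),\qquad \bar A=\frac1{t_*}\int_0^{t_*}\!dt\,A(t). \tag{28}
$$

This expansion is a natural one. Undriven gauge modes that survive until $t_*$ have $k^2\xi^2\lesssim\Gamma/\gamma$. With $\Gamma=2$ GeV, as in Ref. [6], and $m_H=125$ GeV, this ratio is $0.011$.

If the gauge field changes little before $t_*$, Eq. (28) reduces to $\langle B_\infty\rangle=3N[A(0)]$. The transition thus rounds the anomalous charge $N$ to an integer without bias. A fractional Chern-Simons number, which would have decayed with the field had the symmetry remained unbroken, becomes permanent in the mean.

The same is true of hypercharge helicity, whose connection with baryon number has long been known [21]. It was recently pointed out that its conversion at symmetry breaking can be absorbed by either the SU(2) Chern-Simons number or the Higgs winding, with different consequences for the baryons [22]. In the cold transition considered here, the Higgs winding absorbs all of it on average, and the conversion leaves the mean baryon number unchanged.

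For weak fields we can keep the full dependence on $\xi$. Since $N$ starts at second order, we need $\mathcal A$ only to first order. At this order $S$ is unchanged, and longitudinal modes give a gradient, which does not contribute to $N$. For a transverse mode, $A_k\cdot d\beta$ is independent of $k\cdot\beta$ and averages to zero. Equation (27) then gives

$$
\mathcal A_k=\int_0^1ds\;e^{-k^2\xi^2(1-s^2)/2}A_k(st_*). \tag{29}
$$

The linearised gauge flow for the two helicities is $\Gamma\dot A_\pm=(-k^2\pm kc_\alpha\dot\vartheta_\alpha)A_\pm$. Thus $\mathcal A^\alpha_\pm=f^\alpha_\pm A^\alpha_\pm(0)$, with

$$
f_\pm^\alpha(k)=\int_0^1ds\,\exp\left[-\frac{k^2t_*}{\Gamma}s-\frac{k^2t_*}{2\gamma}(1-s^2)\pm\frac{kc_\alpha}{\Gamma}\big(\vartheta_\alpha(st_*)-\vartheta_\alpha(0)\big)\right]. \tag{30}
$$

Take a parity-symmetric initial ensemble, in which each helicity of the canonically normalised fields has the spectrum $P_W(k)$ or $P_Y(k)$. To leading order in the amplitude, and to all orders in the CP violation, the baryon density in a large box is

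$$
n_B=\frac3{16\pi^2}\int\!\frac{d^3k}{(2\pi)^3}\,k\,\Big\{3g^2P_W\big[(f_+^W)^2-(f_-^W)^2\big]-g'^2P_Y\big[(f_+^Y)^2-(f_-^Y)^2\big]\Big\}. \tag{31}
$$

If $\vartheta_\alpha$ increases, then $f^\alpha_+>f^\alpha_->0$. Either coupling alone therefore produces a non-zero permanent asymmetry from symmetric initial conditions. For a pure hypercharge field the gauge flow is linear, so by Eq. (28) the formula holds at any amplitude as $\xi\to0$.

As an example, let both spectra be $T_{\rm eff}/k^2$ up to a cutoff well above $(\Gamma/t_*)^{1/2}$. Let $\vartheta_\alpha$ change linearly by $\Delta\vartheta_\alpha$ during the growth, and take $\Gamma/\gamma\to0$. With $y=k^2t_*/\Gamma$ and $f(y)=(1-e^{-y})/y$, we have to first order

$$
f_+^2-f_-^2=-\frac{4kc_\alpha\Delta\vartheta_\alpha}{\Gamma}\,ff' .
$$

The remaining integral is

$$
-\int_0^\infty\!dy\,y^{1/2}ff'=\frac14\int_0^\infty\!dy\,y^{-5/2}(1-e^{-y})^2=\frac{2\sqrt\pi}3(\sqrt2-1),
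$$

and we find

$$
n_B=\frac{\sqrt2-1}{64\,\pi^{11/2}}\,\big(3g^4\Delta\vartheta_W-g'^4\Delta\vartheta_Y\big)\,T_{\rm eff}\,\frac{\Gamma^{1/2}}{t_*^{3/2}}. \tag{32}
$$

For equal CP-violating coefficients, the ratio of the hypercharge and SU(2) contributions is $-g'^4/3g^4\approx-0.03$. The slow-quench simulations of Ref. [12], with CP violation coupled to a singlet, give $-0.06\pm0.02$. Their hypercharge signal for a fast quench was not significant. Those simulations lie outside our limit, so only the sign and rough size should be compared.

The asymmetry (31) cannot be described as a biased diffusion over the sphaleron barrier. We may switch off $\dot\vartheta$ at $t_*/2$, while the gauge field is still weak and no barrier has been crossed, and the result remains non-zero. The bias is stored in the correlations of the growing Higgs field, and the gauge field follows the resulting winding later. Conversely, neither $\dot\vartheta$ after $t_*$ nor the couplings $\kappa_\alpha$ appear in Eq. (9).

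## 5 Conclusions

We have determined the final baryon number of the damped SU(2)×U(1) gauge-Higgs model in the limit of small Higgs seeds. The non-linear evolution fixes it at three times the winding number of an explicit Gaussian field, and it is not washed out afterwards. Its mean is given exactly by Eq. (26). This reduces to the Chern-Simons number of the time-averaged gauge field at long wavelengths, and to Eqs. (31) and (32) for weak fields.

The result does not replace simulations at physical parameters. The limit is approached only logarithmically in the seed amplitude, and it is taken before the ensemble average and the large-volume limit. The earlier resonant stage is not solved here, but enters through the initial gauge field. The operator $\phi^\dagger\phi F\tilde F$ can contribute through the helicity of that field. Its direct effect during the transition vanishes in our limit, and we have not calculated the first correction. As in Ref. [6], the fields are classical and the fermions enter only through the damping.

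We expect the unbiased rounding to hold more generally, whenever the gauge-field wavelength is much longer than the duration of the transition. The reason is that $\dot B$ is the integral of a local gauge-invariant density, which should respond only weakly to such a field. We have not proved this. It could be tested by adding a weak helical background to existing simulations and measuring the mean Higgs winding number.
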